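# The Eisenstein Hecke algebra of level N² for every squarefree N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$. Lang and Wake determined the Eisenstein Hecke algebra of weight $2$ and level $N^2$, for a prime $N\equiv-1\pmod p$, by identifying it with a pseudodeformation ring. We prove this identification for every squarefree $N>1$ prime to $p$. We compute the number of generators of the Eisenstein ideal and the Cohen–Macaulay type of the cuspidal quotient. When no prime factor of $N$ is $1$ modulo $p$, we give equations for the Hecke algebra in terms of one alternating matrix; the theorem of Lang and Wake is the $1\times1$ case. We also prove $R=\mathbb T$ in higher weight, with no hypothesis on class groups.

## 1. Introduction

Fix a prime $p\ge5$ and a squarefree integer $N>1$ prime to $p$. Let $\mathbb T$ be the completion of the Hecke algebra of $M_2(\Gamma_0(N^2))$ at the maximal ideal
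$$\mathfrak m=(p,\ U_\ell\ (\ell\mid N),\ T_q-1-q\ (q\nmid N)).$$
Let $\mathbb T^0$ be its cuspidal quotient, and let $J\subset\mathbb T$ be the annihilator of the Eisenstein series. If no prime factor of $N$ is $1$ modulo $p$, then $J$ is the usual Eisenstein ideal, generated by the $T_q-1-q$.

Let $G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $Np\infty$. Let $\varepsilon$ be the $p$-adic cyclotomic character and $\omega$ its reduction. As in [LW], let $R$ be the universal ring for pseudodeformations of $\omega\oplus1$ on $G$ that have determinant $\varepsilon$ and are finite flat at $p$.

### Previous results

* For a prime $N\equiv-1\pmod p$, Lang and Wake [LW] proved that $R\cong\mathbb T\cong\mathbb Z_p[\Delta]^+$. Here $\Delta$ is the $p$-part of $\mathbb F_{N^2}^\times$, and $+$ denotes invariants under inversion.
* Lang, Pollack and Wake [LPW] reproved the description of $\mathbb T$. For one prime $\ell\equiv\pm1\pmod p$, in any weight and with auxiliary level, they determined the forms of level $\ell^2$ as a module over the corresponding ring $\mathbb Z_p[\Delta]^+$. This yields relations between numbers of newforms.
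* For a prime $N\equiv1\pmod p$, Lang, Müller and Palvannan [LMP] proved that $R\cong\mathbb T$.
* At squarefree level, integral $R=\mathbb T$ theorems are known for prime level [CE, WWE20] and, under further arithmetic hypotheses, for some composite levels [WWE21, HWWE].

### New results

Put
$$S_1=\{\ell\mid N\},\qquad S_0=\{\ell\mid N:\ell\equiv1\bmod p\},\qquad S_{-1}=\{\ell\mid N:\ell\equiv\pm1\bmod p\},$$
where $\ell$ runs over primes. Let $n=\#S_1$, $t=\#S_0$ and $m=\#S_{-1}$.

**Theorem A.** *For every squarefree $N>1$ prime to $p$:*

1. *The natural map $R\to\mathbb T$ is an isomorphism.*
2. *The minimal number of generators of $J$ is $nm$.*
3. *If $m=0$, then $\mathbb T=\mathbb Z_p$. If $m\ge1$, then $\mathbb T^0$ has Cohen–Macaulay type $m$, and $\mathbb T$ is Gorenstein if and only if $N$ is prime.*

For a prime $q\equiv-1\pmod p$, put $r_q=v_p(q+1)$ and define the polynomial $\Psi_q$ by
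$$\Psi_q(\lambda+\lambda^{-1}-2)=\sum_{|j|\le(p^{r_q}-1)/2}\lambda^j .$$

**Theorem B.** *Suppose $S_0=\emptyset$. Grade $P=\mathbb Z_p[[b_\ell\ (\ell\in S_1),\ c_q\ (q\in S_{-1})]]$ by $\deg b_\ell=1$ and $\deg c_q=-1$. Its degree zero part $P_0$ is topologically generated by the elements $x_{\ell q}=b_\ell c_q$. There is an alternating $n\times n$ matrix $\Omega$ with entries in $P_{-1}$ such that, with $(v_\ell)=\Omega\cdot(b_\ell)$,*
$$\mathbb T\cong P_0\big/\big(x_{\ell q}v_\ell,\ \ x_{\ell q}(\Psi_q(x_{qq})-v_q)\ :\ \ell\in S_1,\ q\in S_{-1}\big).$$
*Under this isomorphism $J=(x_{\ell q})$, and*
$$\mathbb T^0=\mathbb T\Big/\Big(\prod_{q\in S_{-1}}(\Psi_q(x_{qq})-v_q)\Big),\qquad J/J^2\cong\bigoplus_{q\in S_{-1}}(\mathbb Z/p^{r_q})^{n}.$$

A $1\times1$ alternating matrix is zero. So for a prime $N\equiv-1$ we obtain $\mathbb T\cong\mathbb Z_p[[x]]/(x\Psi_N(x))=\mathbb Z_p[\Delta]^+$, which is the main theorem of [LW]. We do not compute $\Omega$ in general. Corollary 6.2 gives composite levels at which $\mathbb T$ is completely explicit.

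**Theorem C.** *Let $k\ge4$ be even with $(p-1)\nmid k$, and let $N\ge1$ be squarefree and prime to $p$. Define $\mathbb T$ using $M_k(\Gamma_0(N^2))$ and $T_q-1-q^{k-1}$. Then $\mathbb T$ is the universal ring for ordinary pseudodeformations of $\omega^{k-1}\oplus1$ on $G$ with determinant $\varepsilon^{k-1}$.*

Earlier integral results of this kind, such as [WWE17, Deo], assume that certain class groups or Selmer groups vanish or are cyclic.

### Method

By Theorem A(3), $\mathbb T$ is not a complete intersection when $N$ is composite and $m\geq 1$. Wiles's numerical criterion therefore cannot apply.

We instead write $R$ as the degree zero part of a graded deformation ring, following [BC, WE], and count relations in each degree. The graded ring need not be a complete intersection. The main point is that the degree zero part of its Koszul complex is nevertheless acyclic, because $R$ is finite over $\mathbb Z_p$ by a theorem of Pan. It follows that $R$ has no $p$-torsion, so $R=\mathbb T$ can be checked after inverting $p$.

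Deducing flatness from finiteness and a presentation is an idea from the residually irreducible case, due to de Jong, Böckle and Khare–Wintenberger; see also [Sn]. Our depth calculation is the classical one for Segre products [GW].

## 2. Commutative algebra

Let $\mathcal C$ be the category of complete Noetherian local $\mathbb Z_p$-algebras with residue field $\mathbb F_p$. A *grading* on $A\in\mathcal C$ is a compatible system of $\mathbb Z$-gradings on the rings $A/\mathfrak m_A^j$. Then $A=\prod_dA_d$.

In this section $t,m\ge0$ and $n\ge1$ are arbitrary. Let
$$P=\mathbb Z_p[[a_1,\dots,a_t,b_1,\dots,b_n,c_1,\dots,c_m]],$$
with the $a_i,b_i,c_i$ of degrees $0,1,-1$. The ring $P_0\in\mathcal C$ has maximal ideal $\mathfrak n=(p,a_i,b_ic_j)$, and each $P_d$ is a finite $P_0$-module.

A *balanced presentation of type $(t,n,m)$* is a graded isomorphism $A\cong P/\mathfrak a$, where
$$\mathfrak a=(h_1,\dots,h_t,\ f_1,\dots,f_{n-1},\ g_1,\dots,g_m),\qquad h_i\in\mathfrak n,\quad f_i\in P_1,\quad g_i\in P_{-1}.$$
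It is *minimal* if $\mathfrak a\subset(p)+\mathfrak m_P^2$. Write $g_i=\sum_jg_{ij}c_j$ with $g_{ij}\in P_0$, and put $\delta=\det(g_{ij})$.

**Proposition 2.1.** *Let $A$ have a balanced presentation. Put $R=A_0$, $C=A_{-1}$ and $J=A_1A_{-1}$. Assume that $R/pR$ is finite.*

1. *$R$ and $C$ are finite free $\mathbb Z_p$-modules.*
2. *If $R$ is reduced, then $\operatorname{Ann}_R(J)=\delta R$, and $R/\delta R\cong\operatorname{Hom}(C,\mathbb Z_p)$ as $R$-modules.*
3. *If the presentation is minimal, the minimal numbers of generators of $C$ and $J$ are $m$ and $nm$.*

*Proof.* Put $Q=\bigoplus_dP_d$ and $s=t+n+m-1$. Let $K$ be the graded Koszul complex over $Q$ on the $s$ relations, and let $K^{(d)}$ be its degree $d$ part. Then $H_0(K^{(d)})=A_d$. The term $K^{(d)}_i$ is a direct sum of modules
$$P_{d-\beta+\gamma},\qquad\text{where }\ \alpha+\beta+\gamma=i,\quad0\le\alpha\le t,\quad0\le\beta\le n-1,\quad0\le\gamma\le m.\tag{2.1}$$

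Consider the ideals $\mathfrak b=(p,a,b)$ and $\mathfrak c=(p,a,c)$ of $Q$. Since $\mathfrak{bc}\subset\mathfrak nQ\subset\mathfrak b\cap\mathfrak c$, there is a Mayer–Vietoris triangle
$$R\Gamma_{\mathfrak b+\mathfrak c}\to R\Gamma_{\mathfrak b}\oplus R\Gamma_{\mathfrak c}\to R\Gamma_{\mathfrak n}\to.\tag{2.2}$$
The ring $Q$ is obtained from $\mathbb Z_p[a,b,c]$ by completing the degree zero subring at $\mathfrak n$. This flat base change does not alter the local cohomology modules in (2.2). Their usual description by inverse monomials gives the following.

* $H^j_{\mathfrak b}(Q)$ vanishes unless $j=t+n+1$, and it lives in degrees $\le-n$.
* $H^j_{\mathfrak c}(Q)$ vanishes unless $j=t+m+1$, and it lives in degrees $\ge m$. Its degree $m$ part is $H^{t+1}_{(p,a)}(\mathbb Z_p[[a]])$, on which the $b_ic_j$ act as zero.
* $H^j_{\mathfrak b+\mathfrak c}(Q)$ vanishes unless $j=s+2$. Its degree $e$ part is the Pontryagin dual $P_{m-n-e}^\vee$.

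(1) By (2.2), the depths over $P_0$ satisfy
$$\operatorname{depth}P_e\ge s+1\ \ (-n<e<m),\qquad\operatorname{depth}P_m\ge t+m+1,\qquad\operatorname{depth}P_{-n}\ge t+n.$$
Let $d\in\{0,-1\}$. The index $e=d-\beta+\gamma$ in (2.1) lies in $[-n,m]$. If $e=m$, then $\beta=0$, so $i\le t+m$. If $e=-n$, then $\gamma=0$, so $i\le t+n-1$. In every case $\operatorname{depth}K^{(d)}_i\ge i+1$, and hence $\operatorname{depth}(K_i^{(d)}/p)\ge i$.

The homology modules of $K^{(d)}/p$ are finitely generated over $R/pR$, so they have finite length. The acyclicity lemma [PS, Lemme I.1.8] says that a finite complex with these two properties is exact in positive degrees.

Now use the sequence $0\to K^{(d)}\xrightarrow{p}K^{(d)}\to K^{(d)}/p\to0$. It shows that $A_d[p]=0$, which proves (1). With Nakayama's lemma, it also shows that $K^{(d)}$ is a resolution of $A_d$.

(2) We have $R/J=\mathbb Z_p[[a]]/(\bar h)$, where the bar means setting $b=c=0$. This ring is finite modulo $p$, so $\bar h_1,\dots,\bar h_t,p$ is a regular sequence.

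Apply (2.2) to $K$ and take degree zero parts. The four terms are as follows.

* $R\Gamma_{\mathfrak b}(K)_0=0$, because $\gamma-\beta>-n$.
* Only the terms with $\beta=0$ and $\gamma=m$ contribute to $R\Gamma_{\mathfrak c}(K)_0$. They give $R\Gamma_{(p,a)}$ of the Koszul complex of $\bar h$ over $\mathbb Z_p[[a]]$. This is $(R/J)\otimes\mathbb Q_p/\mathbb Z_p$ in cohomological degree $1$.
* $R\Gamma_{\mathfrak n}(K)_0$ is $R\otimes\mathbb Q_p/\mathbb Z_p$ in degree $1$, by the proof of (1).
* The Koszul complex is self-dual, and $m-n-(\gamma-\beta)=-1-(n-1-\beta)+(m-\gamma)$. Hence $R\Gamma_{\mathfrak b+\mathfrak c}(K)_0=(K^{(-1)})^\vee[-2]$. This is $C^\vee$ in degree $2$.

We obtain an exact sequence
$$0\to(R/J)\otimes\mathbb Q_p/\mathbb Z_p\to R\otimes\mathbb Q_p/\mathbb Z_p\to C^\vee\to0.$$
Taking Tate modules gives an exact sequence of $R$-modules
$$0\to R/J\xrightarrow{\ \iota\ }R\to\operatorname{Hom}(C,\mathbb Z_p)\to0.\tag{2.3}$$
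Since $R$ is reduced, $\operatorname{Ann}(J)$ injects into $R/J$. It contains the image of $\iota$, which is saturated in $R$ and has the same rank as $R/J$. Thus $\operatorname{Ann}(J)=\iota(R/J)$.

The relations $(h,f,c)$ also form a balanced presentation, with degree zero part $R/J$ and with zero part in degree $-1$. For this presentation the first map in (2.3) is an isomorphism. The matrix $(g_{ij})$ defines a map of Koszul complexes $K(h,f,g)\to K(h,f,c)$, which induces multiplication by $\delta$ on $R\Gamma_{\mathfrak c}(-)_0$. By functoriality, $\iota(1)$ is a unit multiple of $\delta$ modulo $J$.

Cramer's rule gives $\delta C=0$, so $\delta\in\operatorname{Ann}(J)$. Since $\operatorname{Ann}(J)$ injects into $R/J$, it is generated by $\delta$.

(3) Minimality gives $f_i\in\mathfrak nP_1$ and $g_i\in\mathfrak nP_{-1}$. The assertion about $C$ follows.

The ideal $J_P=(b_ic_j)\subset P_0$ needs exactly $nm$ generators, so it suffices to show that $\mathfrak a_0\cap J_P\subset\mathfrak nJ_P$. The modules $f_iP_{-1}$ and $g_iP_1$ lie in $\mathfrak nJ_P$.

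Suppose that $\sum y_ih_i\in J_P$ with $y_i\in P_0$. Then $\sum\bar y_i\bar h_i=0$. Since $\bar h$ is a regular sequence, $\bar y=M\bar h$ for an alternating matrix $M$ over $\mathbb Z_p[[a]]$. The vector $y-Mh$ has entries in $J_P$, and
$$\sum y_ih_i=\sum(y-Mh)_ih_i\in\mathfrak nJ_P.\qquad∎$$

## 3. The graded deformation ring

From now on, either $k=2$ and $N>1$, or $(k,N)$ is as in Theorem C. Put $\kappa=\varepsilon^{k-1}$ and $\bar\rho=\operatorname{diag}(\bar\kappa,1)$. Write $I_v\subset G_v$ for the local inertia and Galois groups. Frobenius elements are arithmetic. Fix $\sigma\in I_p$ with $\bar\kappa(\sigma)=-1$.

Call a lift $\rho=(\rho_{ij})$ of $\bar\rho$ *normalized* if $\det\rho=\kappa$ and $\rho(\sigma)$ is diagonal. For $k=2$, call a normalized lift *admissible* if its finite quotients are finite flat at $p$. For $k>2$, call it admissible if
$$\rho_{21}(G_p)=0,\qquad\rho_{22}(I_p)=1.\tag{3.1}$$

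Finite flatness is stable under subquotients and finite direct sums [Ram]. It also implies (3.1). Indeed, the connected part of a finite flat lift has all Jordan–Hölder factors equal to $\mu_p$, and the étale quotient has all factors trivial. The action of $\sigma$ then forces the connected part to be the first coordinate line.

Admissible normalized lifts are represented by a quotient $A\in\mathcal C$ of the framed deformation ring. Let $\rho$ be the universal one. Its entries generate $A$ topologically.

**Lemma 3.1.** *The ring $A$ has a grading in which $\rho_{11}(g)$ and $\rho_{22}(g)$ have degree $0$, $\rho_{12}(g)$ has degree $1$, and $\rho_{21}(g)$ has degree $-1$. The same holds for the universal ring $A^{\rm un}$ of all normalized lifts.*

*Proof.* Let $A'=A/\mathfrak m_A^j$. Conjugate $\rho$ by $\operatorname{diag}(z,1)$ over $A'[z^{\pm1}]$. The entries of the conjugate generate a finite graded subring $A''\in\mathcal C$ with $\mathfrak m_{A''}^j=0$.

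The conjugate is normalized and admissible. For $k=2$ this is because $(A'')^2$ embeds in a finite sum of copies of $(A')^2$. Universality gives a surjection $A'\to A''$, and $z\mapsto1$ is a left inverse. Thus $A'\cong A''$ is graded, compatibly in $j$. The same proof applies to $A^{\rm un}$. ∎

The $A_0$-modules $A_1$ and $A_{-1}$ are finite, and are generated by the $\rho_{12}(g)$ and the $\rho_{21}(g)$ respectively. The representation $\rho$ takes values in the generalized matrix algebra
$$E=\begin{pmatrix}A_0&A_1\\A_{-1}&A_0\end{pmatrix}\subset M_2(A).$$
For $k=2$, every finite continuous quotient of the left $G$-module $E$ is finite flat, being a subquotient of some $M_2(A/\mathfrak m_A^j)$.

We recall the conditions on a pseudodeformation $D$ with determinant $\kappa$ over a finite ring $R'\in\mathcal C$.

* For $k=2$, $D$ is *finite flat* if it is induced by a Cayley–Hamilton representation $G\to(E')^\times$ such that the left $G$-module $E'$ is finite flat at $p$ [WWE19].
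* For $k>2$, $D$ is *ordinary* if it is induced by a representation in a finite generalized matrix algebra $E'$ satisfying (3.1); compare [WWE17].

Call such $D$ admissible, and extend the definition to $\mathcal C$ by limits.

**Lemma 3.2.** *The ring $A_0$ is topologically generated by traces and represents admissible pseudodeformations.*

*Proof.* The ring $A_0$ is topologically generated by the $\rho_{ii}(g)$ and the elements
$$\rho_{12}(g)\rho_{21}(g')=\rho_{11}(gg')-\rho_{11}(g)\rho_{11}(g').$$
By Hensel's lemma, the $\rho_{ii}(\sigma)$ lie in the closed subring generated by traces. We can then solve for the $\rho_{ii}(g)$ from $\operatorname{tr}\rho(g)$ and $\operatorname{tr}\rho(\sigma g)$. So traces generate $A_0$.

A map $A_0\to R'$ gives an admissible pseudodeformation, by means of $E\otimes_{A_0}R'$.

Conversely, let $D$ be admissible over a finite ring $R'$, induced by $\rho':G\to(E')^\times$. For $k>2$, first diagonalize $\rho'(\sigma)$ by an upper unipotent conjugation; this preserves (3.1). Replace $E'$ by the image of $R'[G]$. The spectral idempotents of $\rho'(\sigma)$ make $E'$ a generalized matrix algebra whose off-diagonal modules $B',C'$ satisfy $B'C'\subset\mathfrak m_{R'}$ [BC, §1.4].

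Consider the graded ring
$$Q'=\operatorname{Sym}_{R'}(B'\oplus C')/(b\otimes c-bc),$$
with $B'$ in degree $1$ and $C'$ in degree $-1$. There is a natural map $E'\to M_2(Q')$, and $Q'_0=R'$ by [BC, Proposition 1.3.13].

Choose $j\ge1$ with $(B'C')^j=0$, and let $Q''$ be the quotient of $Q'$ by the ideal generated by $Q'_{j}$ and $Q'_{-j}$. Then $Q''\in\mathcal C$ is finite and $Q''_0=R'$. The resulting lift to $Q''$ is normalized and admissible. For $k=2$ this is because $(Q'')^2$ is a quotient of a finite sum of copies of $E'$. We get a graded map $A\to Q''$, and its degree zero part induces $D$. ∎

We henceforth write $R=A_0$, $C=A_{-1}$ and $J=A_1A_{-1}$. Section 5 shows that this $J$ is the ideal of the introduction.

Let $H$ be the maximal $p$-quotient of $(\mathbb Z/N)^\times$. Modulo $J$, the function $\rho_{22}$ is a character unramified at $p$, and $\rho_{11}=\kappa\rho_{22}^{-1}$. Class field theory gives a surjection $\mathbb Z_p[H]\to R/J$. The tautological diagonal lift over $\mathbb Z_p[H]$ provides an inverse, so
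$$R/J=\mathbb Z_p[H].\tag{3.2}$$

## 4. Balanced presentations

### Weight two

Let $k=2$. Then $\operatorname{ad}^0\bar\rho=\mathbb F_p(1)\oplus\mathbb F_p\oplus\mathbb F_p(-1)$, where $\mathbb F_p(i)$ corresponds to the entries of degree $i$.

Finite flat lifts of $\bar\rho|_{G_p}$ with determinant $\varepsilon$ form a formally smooth functor. This is [CHT, Lemma 2.4.1], followed by an unramified twist to fix the determinant. By (3.1) and Kummer theory, the corresponding subspace of $H^1(G_p,\operatorname{ad}^0\bar\rho)$ is $L=L_1\oplus L_0\oplus L_{-1}$, where
$$L_1=\mathbb Z_p^\times\otimes\mathbb F_p,\qquad L_0=H^1_{\rm ur}(G_p,\mathbb F_p),\qquad L_{-1}=0.$$

**Lemma 4.1.** *Let $i\in\{-1,0,1\}$. The map*
$$H^1(G,\mathbb F_p(i))\to H^1(G_p,\mathbb F_p(i))/L_i\ \oplus\ \bigoplus_{\ell\mid N}H^1(G_\ell,\mathbb F_p(i))/H^1_{\rm ur}$$
*is bijective, and the map*
$$H^2(G,\mathbb F_p(i))\to\bigoplus_{v\mid Np}H^2(G_v,\mathbb F_p(i))$$
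*is injective. In both targets, the summand at $\ell\mid N$ has dimension $1$ if $\ell\in S_i$, and is zero otherwise.*

*Proof.* Let $\operatorname{Sel}_i$ be the group of classes that are unramified outside $p$ and lie in $L_i$ at $p$. We have $\operatorname{Sel}_1=\mathbb Z^\times\otimes\mathbb F_p=0$. Also $\operatorname{Sel}_0=0$, since $\mathbb Q$ has no unramified extension. Finally $\operatorname{Sel}_{-1}=0$: by Herbrand's theorem and $B_2=1/6$, the $\omega^{-1}$-part of the $p$-class group of $\mathbb Q(\mu_p)$ is trivial.

The Greenberg–Wiles formula gives
$$\dim\operatorname{Sel}_i-\dim\operatorname{Sel}_i^\perp=h^0(G,\mathbb F_p(i))-h^0(G,\mathbb F_p(1-i))+\dim L_i-h^0(G_p,\mathbb F_p(i))-h^0(G_\infty,\mathbb F_p(i)).$$
Since $p\ge5$, the right side is $0$ for each $i$. So the dual Selmer group $\operatorname{Sel}_i^\perp$ vanishes, and Poitou–Tate duality gives both global assertions.

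Both local groups at $\ell$ have dimension $1$ if $\ell^{1-i}\equiv1\pmod p$, and vanish otherwise. ∎

Each class in $H^1(G,\operatorname{ad}^0\bar\rho)$ contains a unique cocycle that is diagonal at $\sigma$. So the tangent space of $A/pA$ is the group of classes lying in $L$ at $p$. Let $\tau_\ell\in I_\ell$ lift a generator of its maximal pro-$p$ quotient. By Lemma 4.1, the space $\mathfrak m_A/(p,\mathfrak m_A^2)$ has the basis
$$\rho_{11}(\tau_\ell)-1\ \ (\ell\in S_0),\qquad\rho_{12}(\tau_\ell)\ \ (\ell\in S_1),\qquad\rho_{21}(\tau_\ell)\ \ (\ell\in S_{-1}).\tag{4.1}$$

Choose any graded surjection $P\to A$ that is bijective on cotangent spaces modulo $p$. Let $\mathfrak a$ be its kernel, and put $V=\mathfrak a/\mathfrak m_P\mathfrak a=\bigoplus_dV_d$. We follow Mazur's obstruction argument [Maz], keeping track of degrees.

Lift $\rho$ to a continuous function $\tilde\rho:G\to\mathrm{GL}_2(P/\mathfrak m_P\mathfrak a)$ with determinant $\varepsilon$ and with entries of the same degrees as those of $\rho$. To do so, lift three entries and solve for $\tilde\rho_{22}$. The cocycle $\tilde\rho(g)\tilde\rho(g')\tilde\rho(gg')^{-1}-1$ defines a class
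$$o=(o_i)\in\bigoplus_{i=-1}^1H^2(G,\mathbb F_p(i))\otimes V_i.$$
For $0\ne\xi\in V^*$, put $P_\xi=(P/\mathfrak m_P\mathfrak a)/\ker\xi$. Then $\xi(o)$ is the obstruction to lifting $\rho$ to $P_\xi$ with determinant $\varepsilon$. Its restriction to $G_v$ is the corresponding local obstruction.

By formal smoothness, $o|_{G_p}=0$. The reciprocity law for the Brauer group therefore gives
$$\sum_{\ell\mid N}\operatorname{inv}_\ell(o_1)=0\quad\text{in }V_1.\tag{4.2}$$

**Proposition 4.2.** *For every $0\neq\xi\in V^*$, there is a prime $\ell\mid N$ with $\xi(o)|_{G_\ell}\ne0$. The ring $A$ has a minimal balanced presentation of type $(t,n,m)=(\#S_0,\#S_1,\#S_{-1})$.*

*Proof.* Suppose that all these restrictions vanish. By Lemma 4.1, $\xi(o)=0$, so $\rho$ lifts to $P_\xi$.

On $G_p$, this lift differs from a finite flat lift by a cocycle. By Lemma 4.1, we can change the global lift so that the class of this cocycle lies in $L$. The new lift is finite flat. We normalize it by conjugating with a matrix that maps to $1$ over $A$.

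Universality now gives a section $A\to P_\xi$. It is surjective on cotangent spaces modulo $p$, hence surjective. Thus $P_\xi\to A$ is an isomorphism, which contradicts $\xi\ne0$.

It follows that $V_d=0$ for $|d|>1$, and that $V_i^*$ injects into $\bigoplus_{\ell\in S_i}H^2(G_\ell,\mathbb F_p(i))$ for $|i|\le1$. With (4.2), this gives
$$\dim V_0\le t,\qquad\dim V_1\le n-1,\qquad\dim V_{-1}\le m.$$
Lift a homogeneous basis of $V$ to $\mathfrak a$, and add zero relations if necessary. ∎

### Higher weight

**Proposition 4.3.** *In the situation of Theorem C, $A$ has a balanced presentation.*

*Proof.* Put $d_i^j=\dim H^j(G,\bar\kappa^i)$. The obstruction argument above, with no local condition, presents $A^{\rm un}$ with $d^1_i$ variables and $d_i^2$ relations in degree $i$, for $i=-1,0,1$. Since $\bar\kappa$ is odd, the global Euler characteristic formula gives $d_i^2=d_i^1-1$ for all three $i$. It remains to impose (3.1) using one relation of degree $-1$ and one of degree $0$.

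Let $M$ be the $A_0^{\rm un}$-module generated by $\rho_{21}(G_p)$. A homomorphism $\mu:M\to\mathbb F_p$ of $A_0^{\rm un}$-modules gives a cocycle $\bar\kappa^{-1}\cdot(\mu\circ\rho_{21})$ that vanishes at $\sigma$. This embeds $\operatorname{Hom}(M,\mathbb F_p)$ in $H^1(G_p,\bar\kappa^{-1})$. That group has dimension $1$, because $\bar\kappa^{-1}\ne1,\omega$ on $G_p$. So $M$ is cyclic.

Modulo $M$, the function $\rho_{22}|_{G_p}$ is a character with pro-$p$ image. Its restriction to $I_p$ factors through the procyclic group $1+p\mathbb Z_p$. One relation of degree $0$ therefore makes it unramified. ∎

## 5. Proofs of Theorems A and C

We use the following published theorems, stated in the cases we need.

**(P)** [Pan, Theorem 5.1.2(1)]. Consider the universal ring for pseudodeformations of $\bar\kappa\oplus1$ on $G$ that have determinant $\kappa$ and whose restriction to $G_p$ is a sum of two characters. It is finite over $\mathbb Z_p[[1+p\mathbb Z_p]]$, which acts through the restriction to $I_p$ of the character lifting $1$. The hypotheses are that $\kappa$ is odd and de Rham and that $\bar\kappa|_{G_p}\ne1$, all of which hold here.

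**(SW)** [SW, Theorem in the introduction]. Let $r$ be an irreducible two-dimensional $p$-adic representation of $G$ with semisimplified reduction $\bar\kappa\oplus1$ and determinant $\kappa$. If $r|_{I_p}\cong\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$, then $r$ comes from a newform of weight $k$.

**(NT)** [NT, Theorem B]. If $f$ is a newform of weight at least $2$ without complex multiplication, then the Bloch–Kato Selmer group $H^1_f(\mathbb Q,\operatorname{ad}^0\rho_f)$ vanishes.

**(So)** [So]. For a number field $M$ and $k\ge2$, we have $H^2(\mathcal O_M[1/Np],\mathbb Q_p(k))=0$.

### Step 1: $R$ is finite free over $\mathbb Z_p$

By (3.1) and Lemma 3.2, $R$ is a quotient of the ring in (P), and $1+p\mathbb Z_p$ acts trivially on it. So $R$ is finite over $\mathbb Z_p$. By Propositions 4.2, 4.3 and 2.1(1), it is free.

### Step 2: the surjection $R\to\mathbb T$

Let $f$ be a newform with trivial character and level dividing $N^2$. Its oldspace in level $N^2$ is a tensor product of factors indexed by $\ell\mid N$. On the factor at $\ell$, the characteristic polynomial of $U_\ell$ is
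$$X,\qquad X(X-a_\ell),\qquad\text{or}\qquad X(X^2-a_\ell X+\ell^{k-1}),$$
according as $\ell$ has exponent $2$, $1$ or $0$ in the level of $f$. In the middle case $a_\ell^2=\ell^{k-2}$. So $0$ is always a simple root, and the other roots are $p$-adic units.

The same description applies to the Eisenstein series attached to $\kappa\chi^{-1}\oplus\chi$, for $\chi$ of conductor dividing $N$. When $k=2$ and $\chi=1$, apply it to the span of the series $E_2(dz)$. The series killed by all the $U_\ell$ is then a holomorphic modular form, because $N>1$.

Hence $U_\ell=0$ in $\mathbb T$, and $\mathbb T$ is reduced. Its $\overline{\mathbb Q}_p$-points are:

* the Eisenstein systems for which $\chi$ is a character of $H$;
* the newforms as above with $a_q\equiv1+q^{k-1}$ for all $q\nmid N$.

These forms are ordinary and have level prime to $p$, so their pseudorepresentations are admissible. We obtain a map from $R$ to the product of their coefficient fields. By Lemma 3.2 and Chebotarev's theorem, its image is generated by the $T_q$ with $q\nmid Np$. The image also contains $T_p$, which is the image of $\alpha+p^{k-1}\alpha^{-1}$ for $\alpha=\rho_{22}(\operatorname{Frob}_p)$. So the image is $\mathbb T$.

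### Step 3: the generic fibre

Let $R_x$ be a local factor of the Artinian ring $R[1/p]$, and let $x:R\to F$ be the map to its residue field. We show that $x$ factors through $\mathbb T$ and that $R_x=F$.

*Case 1: $x(J)=0$.* By (3.2), $x$ is the Eisenstein point of a character $\chi$ of $H$.

Let $\mu:C\to F$ be $R$-linear. Then $z=\chi\kappa^{-1}\cdot(\mu\circ\rho_{21})$ is a cocycle with values in $W=F(\chi^2\kappa^{-1})$, and it vanishes on $G_p$. For $\ell\mid N$, neither $W$ nor $W^*(1)=F(\chi^{-2}\varepsilon^k)$ has nonzero $G_\ell$-invariants. Hence $H^1(G_\ell,W)=0$, and $[z]$ is locally trivial everywhere.

By Poitou–Tate duality, the group of locally trivial classes is dual to a subspace of $H^2(G,W^*(1))$. This vanishes by (So), applied to the field cut out by $\chi$. So $z$ is a coboundary. Since $z(\sigma)=0$, we get $z=0$, and hence $\mu=0$.

By Nakayama's lemma, $C\otimes_RR_x=0$. Thus $JR_x=0$, and $R_x=F$ by (3.2).

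*Case 2: $x(J)\ne0$.* Choose $\beta=\rho_{12}(g)$ and $\gamma=\rho_{21}(g')$ with $x(\beta\gamma)\ne0$. The formula
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}a&b\gamma\\(c\beta)/(\beta\gamma)&d\end{pmatrix}$$
defines an $R$-algebra map $E\to M_2(R_x)$ that preserves trace and determinant. This gives a representation $\rho_x:G\to\mathrm{GL}_2(R_x)$ satisfying (3.1). Its reduction $r$ over $F$ is absolutely irreducible, since neither eigenline of $\sigma$ is $G$-stable.

The representation $\rho_x$ is crystalline at $p$. For $k=2$, it has a lattice that is a finite $E$-module. All finite quotients of this lattice are finite flat, so it comes from a $p$-divisible group [Ray, Proposition 2.3.1]. For $k>2$, use (3.1) and the equality $H^1_f(G_p,W(k-1))=H^1(G_p,W(k-1))$ for unramified $W$. That equality holds because both sides have dimension $\dim W$ [BK, Corollary 3.8.4].

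By (SW), $r=\rho_f$ for a newform $f$ of weight $k$ and trivial character. We apply local–global compatibility. Since $r$ is crystalline, the level of $f$ is prime to $p$, and (3.1) gives $a_p(f)\equiv1$. For $\ell\mid N$, the group $r(I_\ell)$ is pro-$p$, so $r$ is tame at $\ell$ and has conductor exponent at most $2$. Hence $x$ factors through $\mathbb T$.

The form $f$ has no complex multiplication. Indeed, a quadratic character $\eta\ne1$ with $r\cong r\otimes\eta$ would reduce to $\bar\kappa$. It would then be ramified at $p$, which is impossible for a form of level prime to $p$.

Suppose that $R_x\ne F$. Then $R_x$ surjects onto $F[X]/(X^2)$, and $\rho_x$ gives a class in $H^1(G,\operatorname{ad}^0r)$. This class is nonzero because traces generate $R$. It lies in $H^1_f$ at $p$ because $\rho_x$ is crystalline.

For $\ell\ne p$, genericity of the local component of $f$ gives $H^0(G_\ell,\operatorname{ad}^0r(1))=0$ [BLGGT, Lemma 1.3.2]. So every class is unramified at $\ell$. This contradicts (NT).

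### Step 4: conclusion

By Step 3, the surjection $R\to\mathbb T$ is an isomorphism after inverting $p$. By Step 1, it is an isomorphism. This proves Theorem A(1) and Theorem C.

By (3.2), $J$ is the annihilator of the Eisenstein series. Since $\mathbb T$ is reduced, $\mathbb T^0=\mathbb T/\operatorname{Ann}(J)$. Proposition 2.1(2) gives
$$\mathbb T^0=\mathbb T/\delta\mathbb T,\qquad\operatorname{Hom}(\mathbb T^0,\mathbb Z_p)\cong C.\tag{5.1}$$

Now let $k=2$. By Propositions 4.2 and 2.1(3), $J$ needs exactly $nm$ generators. Likewise the dualizing module $C$ of $\mathbb T^0$ needs exactly $m$, so $\mathbb T^0$ has type $m$ when $m\ge 1$. If $m=0$, then $J=0$ and $H$ is trivial, so $\mathbb T=\mathbb Z_p$.

Suppose that $m\ge1$. If $\mathbb T$ is Gorenstein, then
$$C\cong\operatorname{Hom}_{\mathbb T}(\mathbb T^0,\mathbb T)=\operatorname{Ann}(\operatorname{Ann}J)=J.$$
The last equality holds because $\mathbb T$ is reduced and $\mathbb T/J$ is torsion-free. Thus $m=nm$, and $n=1$.

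Conversely, if $n=1$ then $m=1$, and
$$\mathbb T=\mathbb Z_p[[a_1,\dots,a_t,b_1c_1]]/(h_1,\dots,h_t,b_1g_1)$$
is a complete intersection. This finishes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $k=2$ and $S_0=\emptyset$. For $\ell\mid N$, choose a Frobenius element $\phi_\ell$. A lift of $\bar\rho|_{G_\ell}$ amounts to a choice of images of $\phi_\ell$ and $\tau_\ell$ satisfying $\phi_\ell\tau_\ell\phi_\ell^{-1}=\tau_\ell^\ell$. The next lemma is a version of known local calculations; compare [Sh] and [LW, §4].

**Lemma 6.1.** *Let $A'\in\mathcal C$. Lifts of $\bar\rho|_{G_\ell}$ to $A'$ with determinant $\varepsilon$ and with $\phi_\ell$ diagonal correspond functorially to triples $b,c,v\in\mathfrak m_{A'}$ such that*
$$bv=0,\qquad\begin{cases}c(\Psi_\ell(bc)-v)=0&\text{if }\ell\equiv-1\pmod p,\\c=0&\text{otherwise.}\end{cases}$$
*The image of $\tau_\ell$ is*
$$\begin{pmatrix}1+x/2&b\\(1+x/4)c&1+x/2\end{pmatrix},\qquad x=bc.\tag{6.1}$$

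*Proof.* Write the image of $\phi_\ell$ as $\operatorname{diag}(\ell/\alpha,\alpha)$ with $\alpha\equiv1$. It is determined by $u=\ell/\alpha^2$, which can be any element of $\ell+\mathfrak m_{A'}$.

Let $Y$ be the image of $\tau_\ell$, and put $x=\operatorname{tr}Y-2$. By the Cayley–Hamilton theorem, the traceless part of $Y^\ell$ is $U(x)$ times that of $Y$, where
$$U(\lambda+\lambda^{-1}-2)=\frac{\lambda^\ell-\lambda^{-\ell}}{\lambda-\lambda^{-1}}.$$
A matrix that has determinant $1$ and is congruent to $1$ is determined by its traceless part. So the tame relation can be checked on traceless parts.

Since $U\equiv\ell\not\equiv1$, the diagonal part of the relation says that the diagonal entries of $Y$ are equal. Thus $Y$ has the form (6.1). The remaining equations are
$$b(u-U)=0,\qquad c(u^{-1}-U)=0.$$
If $\ell\not\equiv-1$, the second equation says that $c=0$. Then $U=\ell$, and we put $v=u-\ell$.

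Suppose that $\ell\equiv-1$. Then $1-U$ is a unit, and
$$1+U=\frac{(\lambda^{\ell+1}-1)(\lambda^{-1}+\lambda^{-\ell})}{\lambda-\lambda^{-1}}.$$
In $\mathbb Z_p[[\lambda-1]]$, this is a unit multiple of $(\lambda^{p^{r_\ell}}-1)/(\lambda-1)$, and hence of $\Psi_\ell(x)$. That ring is free over $\mathbb Z_p[[x]]$, so $1-U^2=\theta\Psi_\ell$ for some $\theta\in\mathbb Z_p[[x]]^\times$.

Put $v=\theta^{-1}U(u-U)$. Then $\Psi_\ell-v=\theta^{-1}u(u^{-1}-U)$, which gives the stated equations. ∎

### Generators

The eigenvalues of $\bar\rho(\phi_\ell)$ are distinct. Let $e'\in E$ be the spectral idempotent of $\rho(\phi_\ell)$ lifting $e=\operatorname{diag}(1,0)$. The element $ee'+(1-e)(1-e')$ of $E^\times$ is congruent to $1$, and conjugation by it diagonalizes $\rho(\phi_\ell)$.

Lemma 6.1 now gives elements $b_\ell\in A_1$, $c_\ell\in A_{-1}$ and $v_\ell\in A_0$. Modulo $\mathfrak m_A^2$, the elements $b_\ell$ for $\ell\in S_1$ and $c_q$ for $q\in S_{-1}$ agree with the basis (4.1). We use them to define the surjection $P\to A$ of Section 4.

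### Relations

Choose arbitrary lifts $v_\ell\in P_0$, and put
$$f_\ell=b_\ell v_\ell,\qquad g_q=c_q(\Psi_q(b_qc_q)-v_q).$$
Set $g_\ell=0$ for $\ell\notin S_{-1}$. All these elements lie in $\mathfrak a$. We claim that, for $0\ne\xi\in V^*$,
$$\xi(o)|_{G_\ell}=0\iff\xi(f_\ell)=\xi(g_\ell)=0.\tag{6.2}$$

If the right side holds, Lemma 6.1 supplies a local lift to $P_\xi$.

Conversely, suppose a local lift to $P_\xi$ exists. Conjugate it so that it lifts the diagonalized representation above and $\phi_\ell$ is diagonal. Its parameters differ from $b_\ell,c_\ell,v_\ell$ by elements of $\ker(P_\xi\to A)$, and this kernel is killed by $\mathfrak m_P$. Each of $f_\ell$ and $g_\ell$ is a product of two elements of $\mathfrak m_P$, so it is unchanged by such a substitution. Hence both vanish in $P_\xi$. This proves (6.2).

By (6.2) and Proposition 4.2, the $f_\ell$ and $g_q$ span $V$. So they generate $\mathfrak a$, for any choice of the lifts $v_\ell$.

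### Reciprocity

By (6.2), the vectors $f_\ell$ and $\operatorname{inv}_\ell(o_1)$ of $V_1$ are killed by the same linear forms. They therefore differ by a nonzero scalar. By (4.2), some combination of the $f_\ell$ with unit coefficients lies in $\mathfrak m_P\mathfrak a$. Taking degree one parts, we obtain
$$\sum_\ell w_\ell b_\ell v_\ell=\sum_qz_qg_q,\qquad w_\ell\in P_0^\times,\quad z_q\in P_2.$$

Write $z_q=\sum_\ell w_\ell b_\ell z_{\ell q}$ with $z_{\ell q}\in P_1$. Replace $v_\ell$ by $v_\ell-\sum_qz_{\ell q}g_q$, which is another lift of the same element of $A_0$. Then $\sum w_\ell b_\ell v_\ell=0$ in $P$.

Next take $w_\ell b_\ell$ and $w_q^{-1}c_q$ as new variables. This preserves the products $b_qc_q$ and changes the relations only by units. We now have
$$\sum_\ell b_\ell v_\ell=0.$$
The $b_\ell$ form a regular sequence, so $(v_\ell)=\Omega\cdot(b_\ell)$ for an alternating matrix $\Omega$. Taking homogeneous parts, we may assume that its entries lie in $P_{-1}$.

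### Conclusion

The degree zero part of $A=P/(f_\ell,g_q)$ is the ring in Theorem B, and it equals $\mathbb T$ by Theorem A.

Since $\sum f_\ell=0$, omitting one $f_\ell$ leaves a balanced presentation. For it, $\delta=\prod_q(\Psi_q(x_{qq})-v_q)$, so (5.1) gives the formula for $\mathbb T^0$.

Finally, each $v_\ell$ lies in $J_P=(x_{\ell q})$, and $J_P/J_P^2$ is free over $\mathbb Z_p$ on the $x_{\ell q}$. Modulo $J_P^2$, the only remaining relations are $\Psi_q(0)x_{\ell q}=p^{r_q}x_{\ell q}$. This gives the formula for $J/J^2$. ∎

**Corollary 6.2.** *Let $N=q\ell$ with $q\equiv-1$ and $\ell\not\equiv\pm1\pmod p$. Suppose that $T_\ell-1-\ell$ generates the Eisenstein ideal in level $q^2$. Then*
$$\mathbb T\cong\mathbb Z_p[[x,y]]/\big(xy,\ x\Psi_q(x),\ y(y+p^{r_q})\big).$$
*In particular, $\mathbb T$ depends only on $p$ and $r_q$, and it has rank $(p^{r_q}+3)/2$.*

*Proof.* Put $x=x_{qq}$ and $y=x_{\ell q}$. By Theorem B, $v_\ell=x\Phi$ and $v_q=-y\Phi$ for some $\Phi\in\mathbb Z_p[[x,y]]$. Hence
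$$\mathbb T\cong\mathbb Z_p[[x,y]]/\big(xy\Phi,\ x\Psi_q(x),\ y(\Psi_q(x)+y\Phi)\big).$$
In the notation of Lemma 6.1,
$$v_\ell=\ell(\alpha^{-2}-1),\qquad \operatorname{tr}\rho(\phi_\ell)-1-\ell=(\alpha-1)(\alpha-\ell)/\alpha.$$
Both are unit multiples of $\alpha-1$. So the natural map to the Hecke algebra of level $q^2$ sends $x\Phi$ to a generator of its Eisenstein ideal. That ideal is nonzero and contains the image of $x$. By Nakayama's lemma, $\Phi$ is a unit. Now take $y\Phi$ as a new variable in place of $y$. ∎
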